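\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}

\title{Limit Distributions of Good Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the limit distributions of $s_n\alpha$ modulo one, where $s_1<s_2<\cdots$ are integers along which the mean ergodic theorem holds. A probability measure can be obtained in this way for every irrational $\alpha$ if and only if its Fourier coefficients vanish at infinity. In that case the integers can be chosen so that
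\[
\lim_{N\to\infty}\frac1N\sum_{n\le N}f(T^{s_n}x)\quad\text{exists almost everywhere}
\]
for all $f$ in any prescribed Orlicz class smaller than $L^1$. Convergence on $L^1$ itself can be ruled out by the limit distribution alone. We also find all limits with countable spectrum, and a Riesz product which is obtained for no $\alpha$. This answers a question of Lesigne, Quas, Rosenblatt and Wierdl, and a question of Cuny and Parreau.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We solve two problems about the limits that can occur in ergodic theorems along subsequences. Write $\T=\mathbb R/\Z$ and $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to $\Z$. A set $S=\{s_1<s_2<\cdots\}$ of positive integers is \emph{good} if
\[
c_S(\beta)=\lim_{N\to\infty}\frac1N\sum_{n\le N}e(s_n\beta)
\]
exists for every $\beta\in\T$. The set where $c_S\neq0$ is the \emph{spectrum} of $S$. By the spectral theorem, $S$ is good exactly when the averages
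\[
A_Nf=\frac1N\sum_{n\le N}f\circ T^{s_n}
\]
converge in $L^2$ in every system $(X,\mu,T)$. Here a \emph{system} is a probability space with an invertible measure preserving map. The squares and the primes are the classical examples.

For a probability measure $\nu$ on $\T$, put $\widehat\nu(k)=\int e(kx)\,d\nu$. The measure is \emph{Rajchman} if $\widehat\nu(k)\to0$ as $|k|\to\infty$. A good set $S$ \emph{represents $\nu$ at $\alpha$} if $s_n\alpha$ has limit distribution $\nu$, that is, if $c_S(k\alpha)=\widehat\nu(k)$ for all $k$.

Lesigne, Quas, Rosenblatt and Wierdl \cite{LQRW} asked which measures are representable. They proved that only continuous measures can be represented at an irrational point, and that absolutely continuous measures can be represented at every irrational point. They also proved that a measure which is not Rajchman fails to be representable at almost every point. Cuny and Parreau \cite{CP} represented a measure which is not Rajchman, and asked whether a singular Rajchman measure can be represented. We show that all of them can.

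\begin{theorem}\label{t:Raj}
Let $\nu$ be a Rajchman probability measure and let $\alpha$ be irrational. Let $\Phi:[0,\infty)\to[0,\infty)$ be increasing, with $\Phi(t)/t\to\infty$. There is a good set $S$ which represents $\nu$ at $\alpha$, and for which $A_Nf$ converges almost everywhere, in every system, whenever $\int\Phi(|f|)\,d\mu<\infty$.

Consequently, a probability measure is representable at every irrational point if and only if it is Rajchman.
\end{theorem}

Singular Rajchman measures go back to Menshov, see \cite{Lyons}. The choice $\Phi(t)=t\log(e+t)$ gives one sequence along which the pointwise theorem holds on every $L^p$, $p>1$. The growth condition on $\Phi$ cannot be dropped.

\begin{theorem}\label{t:L1}
There is a Rajchman probability measure $\nu$ for which the following holds at almost every $\alpha$. If $S$ is any good set representing $\nu$ at $\alpha$, then every non-atomic ergodic system has an $f\in L^1$ with $\sup_N|A_Nf|=\infty$ on a set of positive measure.
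\end{theorem}

Divergence in $L^1$ was proved for the squares by Buczolich and Mauldin \cite{BM}, and for higher powers and the primes by LaVictoire \cite{LaV}. Their arguments use the distribution of the sequence in residue classes. In Theorem~\ref{t:L1} nothing is known about the sequence except its limit distribution at one point.

\bigskip

It is asked in \cite{LQRW} which families of measures can be represented simultaneously by one good set. This is the problem of describing the functions $c_S$. We solve it when the spectrum is countable. Positive definiteness below refers to $\T$ as a discrete group.

\begin{theorem}\label{t:count}
Let $c:\T\to\mathbb C$ vanish off a countable set. Then $c=c_S$ for some good set $S$ if and only if $c$ is positive definite, $c(0)=1$, and $\{|c|\geq\epsilon\}$ is a $G_\delta$ set for every $\epsilon>0$.
\end{theorem}

A countable set is a $G_\delta$ exactly when it is scattered, meaning that each of its non-empty subsets has an isolated point. Scattered level sets come from the work of Kahane \cite{Kahane} on Fourier--Bohr coefficients of locally integrable functions, where no positivity is involved. Theorem~\ref{t:count} is the counterpart for sets of integers.

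The paper \cite{LQRW} shows that the Cantor measure fails to be representable at almost every point. It leaves open whether every continuous measure is representable at \emph{some} irrational point. The answer is no, but the Cantor measure is not a counterexample.

\begin{theorem}\label{t:ex}
The Riesz product $\prod_{j\geq1}\bigl(1+\cos2\pi(4^j+j)x\bigr)$ is a continuous probability measure which is representable at no irrational point. The middle thirds Cantor measure is representable at $\alpha=\sum_{j\geq1}3^{-j^2}$.
\end{theorem}

The obstruction is the fact, recorded in \cite{LQRW}, that the spectrum is of first category. Fayad and Kanigowski \cite{FK} constructed a continuous measure with $\widehat\nu(m_j)\to1$, where $(m_j\alpha)$ is dense for every irrational $\alpha$. By Lemma~\ref{l:nec} their measure is another counterexample, which does not seem to have been noticed.

\bigskip

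Our sets are made by placing long pieces of almost periodic sets one after another. The maximal operator is then split in two, at a place that depends on the height of $f$. One part has a weak $L^1$ bound and the other a small $L^2$ bound. Splittings of this kind are due to Bourgain \cite{B85}; see \cite{KLM} for their use on discrete maximal functions. The construction for Theorem~\ref{t:L1} follows the scheme of Ornstein's counterexample \cite{O}, as presented by Tao \cite{Tao}.

A single almost periodic weight is treated in \S\ref{s:AP}. Theorems~\ref{t:count} and~\ref{t:ex} are proved in \S\ref{s:count}, Theorem~\ref{t:Raj} in \S\ref{s:Raj}, and Theorem~\ref{t:L1} in \S\ref{s:L1}.

\section{The Almost Periodic Case}\label{s:AP}

A \emph{trigonometric polynomial} on $\Z$ is a finite sum $h(n)=\sum_{\gamma\in\T}\widehat h(\gamma)e(-n\gamma)$. Its \emph{frequencies} are the $\gamma$ with $\widehat h(\gamma)\neq0$. Set
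\[
[h]=\max_\gamma|\widehat h(\gamma)|.
\]
Since $\widehat h(\gamma)$ is the mean value of $h(n)e(n\gamma)$, we have $[h]\le\sup|h|$, and $[h]=\widehat h(0)$ if $h\geq0$.

The kernel $D_N(t)=N^{-1}\sum_{n\le N}e(nt)$ is at most $\min\{1,(2N\|t\|)^{-1}\}$ in modulus. Hence, if the open arcs of radius $\rho$ about the frequencies of $h$ are disjoint,
\begin{equation}\label{e:one}
\Bigl|\frac1N\sum_{n\le N}h(n)e(n\beta)-\widehat h(\gamma)D_N(\beta-\gamma)\Bigr|\le\frac1{2N\rho}\sum_{\gamma'}|\widehat h(\gamma')|.
\end{equation}
Here $\gamma$ is the center of the arc containing $\beta$, and the term involving $\gamma$ is omitted if there is no such arc.

For a bounded weight $w$, write
\[
\cA_N^wf=\frac1N\sum_{n=1}^Nw(n)\,f\circ T^n,\qquad \cM_L^wf=\sup_{N\geq L}|\cA^w_Nf|.
\]
It is a classical consequence of Birkhoff's theorem that $\cA_N^hf$ converges almost everywhere for $f\in L^1$. We need maximal inequalities whose constants do not depend on the number of frequencies.

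\begin{proposition}\label{p:AP}
For each trigonometric polynomial $h$ there is an $L$ such that, in every system,
\begin{equation}\label{e:AP2}
\|\cM_L^hf\|_2\le7[h]\,\|f\|_2 .
\end{equation}
If $h\geq0$, we also have
\begin{equation}\label{e:AP1}
\mu\{\cM_L^hf>\lambda\}\le4[h]\,\lambda^{-1}\|f\|_1,\qquad\lambda>0.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\eta=[h]>0$. Let $\Lambda$ be the set of frequencies, let $\tau=(\gamma)_{\gamma\in\Lambda}\in\T^\Lambda$, and let $G$ be the closure of $\Z\tau$, with Haar probability measure. Then $h(n)=H(n\tau)$, where $H(\theta)=\sum_\gamma\widehat h(\gamma)e(-\theta_\gamma)$, and $\int_GH=\widehat h(0)$.

Rotation by $\tau$ is minimal on $G$, and $H$ is uniformly continuous. So there is an $m_0$ such that every $\theta\in G$ has an integer $m\in[0,m_0]$ with
\begin{equation}\label{e:return}
|H(\theta+(m+n)\tau)-h(n)|\le\eta,\qquad n\in\Z.
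\end{equation}
On $G\times X$ let $\widetilde T(\theta,x)=(\theta+\tau,Tx)$. A star denotes the Birkhoff maximal function, on $X$ or on $G\times X$. It has weak $L^1$ norm at most $1$ and $L^2$ norm at most $2$.

Suppose first that $h\geq0$. Put $\Psi(\theta,x)=(H(\theta)+\eta)|f(x)|$, so that $\|\Psi\|_1=2\eta\|f\|_1$. By \eqref{e:return}, for $N>m_0$,
\[
\sum_{n=1}^Nh(n)|f(T^{m+n}x)|\le\sum_{n=0}^{m+N}\Psi(\widetilde T^n(\theta,x))\le2N\Psi^*(\theta,x).
\]
Thus $\cM_L^hf(T^mx)\le2\Psi^*(\theta,x)$ if $L>m_0$. For each fixed $\theta$, the left side has the same distribution as $\cM_L^hf$. Integrating in $\theta$ gives \eqref{e:AP1}.

\smallskip

For \eqref{e:AP2}, note that the coefficients of $n\mapsto H(\theta+n\tau)$ have the same moduli as those of $h$. By \eqref{e:one} there is an $\ell$ with
\[
\sup_{\theta,\beta}\Bigl|\frac1\ell\sum_{n\le\ell}H(\theta+n\tau)e(n\beta)\Bigr|\le2\eta.
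\]
This time put $\Psi(\theta,x)=\ell^{-1}\sum_{n=1}^\ell H(\theta+n\tau)f(T^nx)$. The spectral theorem gives $\|\Psi\|_2\le2\eta\|f\|_2$. Compare the sums
\[
\sum_{n=m+1}^{m+N}H(\theta+n\tau)f(T^nx)\qquad\text{and}\qquad\sum_{n=0}^{N-1}\Psi(\widetilde T^n(\theta,x)).
\]
Both are combinations of the terms $H(\theta+n\tau)f(T^nx)$ with coefficients in $[0,1]$. The coefficients agree unless $n$ or $n-N$ lies in $[1,m_0+\ell]$. With $b=\sum_{n=1}^{m_0+\ell}|f|\circ T^n$, we obtain from \eqref{e:return}
\[
\cM_L^hf(T^mx)\le\Psi^*(\theta,x)+\eta f^*(T^{m+1}x)+\|H\|_\infty\sup_{N\geq L}\frac{b(x)+b(T^Nx)}N .
\]
The last term has $L^2$ norm at most $2(m_0+\ell)\|H\|_\infty(\sum_{N\geq L}N^{-2})^{1/2}\|f\|_2$. This is at most $\eta\|f\|_2$ for large $L$. Take $L^2$ norms in $x$, and then in $\theta$. The three terms contribute $4\eta$, $2\eta$ and $\eta$ times $\|f\|_2$.
\end{proof}

Some comments on this estimate, and on the scope of the results, are in order.
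\begin{enumerate}
\item For rational frequencies, estimates like \eqref{e:AP2} come from the sampling principle of \cite{MSW}. For arbitrary frequencies, Bourgain's lemma \cite{B89} loses a power of the logarithm of their number. We avoid the loss by taking $L$ very large, which is harmless since we choose the scales.

\item Uncountable spectra do occur \cite{CP}, and Theorem~\ref{t:count} does not cover them. For a given measure which is not Rajchman, and a given $\alpha$, we have a sufficient condition and a necessary condition for representability. They do not decide every case.

\item We do not know if one measure can serve in Theorem~\ref{t:L1} for all irrational $\alpha$. Nor do we know if a singular measure can be represented by a sequence along which the pointwise theorem holds on $L^1$.
\end{enumerate}

\section{General Countable Spectra}\label{s:count}

The main step is to replace a non-negative trigonometric polynomial by a set, without leaving the reach of Proposition~\ref{p:AP}.

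\begin{lemma}\label{l:thin}
Let $g\geq0$ be a trigonometric polynomial, let $M\geq\max\{1,\sup g\}$, and let $\epsilon>0$. There are a set $B\subset\Z$ and real trigonometric polynomials $p^\pm$ with
\[
p^-\le M\one_B\le p^+,\qquad[p^\pm-g]\le\epsilon.
\]
\end{lemma}

The proof is given at the end of the section. The next lemma is standard, and contains the necessity in Theorem~\ref{t:count}.

\begin{lemma}\label{l:nec}
If $S$ is good, then $c_S$ is positive definite and $c_S(0)=1$. For each $\epsilon>0$, the set $\{|c_S|\geq\epsilon\}$ is a $G_\delta$, and it is not dense.
\end{lemma}

\begin{proof}
The function $c_S$ is the pointwise limit of the continuous positive definite functions $\phi_N(\beta)=N^{-1}\sum_{n\le N}e(s_n\beta)$. We have
\[
\{|c_S|\geq\epsilon\}=\bigcap_{k\geq1}\bigcup_{N\geq k}\{|\phi_N|>\epsilon-1/k\},\qquad
\{c_S=0\}=\bigcap_{k\geq1}\bigcup_{N\geq k}\{|\phi_N|<1/k\}.
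\]
So both sets are $G_\delta$. The second has full measure, since $\int|\phi_N|^2=1/N$, and is therefore dense. By Baire's theorem the first is not.
\end{proof}

Now let $c$ satisfy the conditions of Theorem~\ref{t:count}. Take a F\o lner sequence $\Gamma_j$ in a countable subgroup of $\T$ off which $c$ vanishes, and set
\[
g_j(n)=\frac1{|\Gamma_j|}\sum_{\gamma,\gamma'\in\Gamma_j}c(\gamma-\gamma')\,e(-n(\gamma-\gamma')).
\]
Positive definiteness says that $g_j\geq0$. Its coefficients are $c(\gamma)\,|\Gamma_j\cap(\Gamma_j+\gamma)|/|\Gamma_j|$. Hence
\begin{equation}\label{e:g}
\widehat g_j(0)=1,\qquad|\widehat g_j|\le|c|,\qquad\widehat g_j\to c\quad\text{pointwise}.
\end{equation}

Fix numbers $\epsilon_j\downarrow0$, and a non-decreasing sequence $M_j\geq\sup g_j$. Apply Lemma~\ref{l:thin} to $g_j$, $M_j$, $\epsilon_j$ to get $B_j$ and $p_j^\pm$, and put $w_j=M_j\one_{B_j}$. Our set is
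\begin{equation}\label{e:S}
S=\bigcup_{j\geq1}B_j\cap(N_j,N_{j+1}],
\end{equation}
where the positive integers $N_j$ satisfy $N_{j+1}\geq2\max\{N_j,M_j\}$. Every further requirement on $N_j$, here and in \S\ref{s:Raj}, is a lower bound.

We claim that if the $N_j$ are large enough, then for every $\beta\in\T$,
\begin{equation}\label{e:claim}
\lim_{j\to\infty}\ \sup_{N\geq N_j}\Bigl|\frac1N\sum_{n\le N}w_j(n)e(n\beta)-c(\beta)\Bigr|=0.
\end{equation}

Write $E_m=\{|c|\geq1/m\}$ as $\bigcap_jO_{m,j}$, with the sets $O_{m,j}$ open and decreasing in $j$. Choose $\rho_j>0$ so small that the arcs of radius $\rho_j$ about the frequencies of $g_j$ are disjoint. Require also that for $m\le j$, each of these arcs with center in $E_m$ lies in $O_{m,j}$.

Since $0\le w_j-p_j^-\le p_j^+-p_j^-$, we have
\[
\Bigl|\frac1N\sum_{n\le N}(w_j-g_j)(n)e(n\beta)\Bigr|\le\frac1N\sum_{n\le N}(p_j^+-p_j^-)(n)+\Bigl|\frac1N\sum_{n\le N}(p_j^--g_j)(n)e(n\beta)\Bigr|.
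\]
By \eqref{e:one}, this is at most $4\epsilon_j$ for large $N$, uniformly in $\beta$. Apply \eqref{e:one} to $g_j$ as well. We can then choose $N_j$ so that, for all $N\geq N_j$ and all $\beta$, the average in \eqref{e:claim} is within $5\epsilon_j$ of the single term $\widehat g_j(\gamma)D_N(\beta-\gamma)$. As before, $\gamma$ is the center of the arc containing $\beta$, and the term is zero if there is no such arc.

There are two cases. If $c(\beta)\neq0$, then $\beta$ is a frequency of $g_j$ for large $j$. The term equals $\widehat g_j(\beta)$, which tends to $c(\beta)$. If $c(\beta)=0$, fix $m$. For large $j$ we have $\beta\notin O_{m,j}$, so the center $\gamma$ cannot be in $E_m$. By \eqref{e:g} the term is less than $1/m$ in modulus. This proves \eqref{e:claim}.

It remains to pass from the separate weights $w_j$ to the set $S$.

\begin{lemma}\label{l:glue}
Let $(y_n)$ be a complex sequence, let $z\in\mathbb C$, and suppose that the numbers
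\[
\delta_j=\sup_{N\geq N_j}\Bigl|\frac1N\sum_{n\le N}w_j(n)y_n-z\Bigr|
\]
are finite. If $\delta_j\to0$, then $N^{-1}\sum_{n\le N}y_{s_n}\to z$. If $z=0$, then all these averages are at most $C\sup_j\delta_j$ in modulus, with $C$ independent of $(y_n)$.
\end{lemma}

\begin{proof}
Let $N_j<N\le N_{j+1}$. For $i\le j$ put $N_i'=\min\{N_{i+1},N\}$, and set
\[
V(N)=\sum_{i\le j}\frac{N_i'-N_i}{M_i}.
\]
Each complete block contributes at least $1$, so $V(N)\to\infty$. The sum of $y_n$ over $B_i\cap(N_i,N_i']$ is $M_i^{-1}$ times the difference of two initial sums of $w_i(n)y_n$. Therefore
\begin{equation}\label{e:glue}
\Bigl|\sum_{n\in S,\ n\le N}y_n-zV(N)\Bigr|\le2\sum_{i\le j}\delta_i\frac{N_i'}{M_i}.
\end{equation}
For $2\le i\le j$ we have $N_i/M_i\le2(N_i-N_{i-1})/M_{i-1}$. It follows that
\[
\sum_{i\le j}\frac{N_i'}{M_i}\le3V(N)+N_1 .
\]
So the right side of \eqref{e:glue} is at most $(6V(N)+2N_1)\sup_i\delta_i$, and it is $o(V(N))$ if $\delta_i\to0$. By \eqref{e:claim} with $\beta=0$, this applies to $y_n=1$ and $z=1$. Thus $S$ is infinite, and $|S\cap[1,N]|\sim V(N)$. Both conclusions follow.
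\end{proof}

Taking $y_n=e(n\beta)$ and using \eqref{e:claim}, we see that $S$ is good and $c_S=c$. This completes the proof of Theorem~\ref{t:count}.

\smallskip

Given $\nu$ and an irrational $\alpha$, we apply the Theorem to the function
\begin{equation}\label{e:cnu}
c(k\alpha)=\widehat\nu(k)\quad(k\in\Z),\qquad c=0\quad\text{off }\Z\alpha.
\end{equation}
It is positive definite, being the extension by zero of a positive definite function on a subgroup. Every subset of a countable compact set is a $G_\delta$, since its complement is the union of an open set and a countable set. So $\nu$ is representable at $\alpha$ whenever each of the sets $\{k\alpha:|\widehat\nu(k)|\geq\epsilon\}$ has countable closure.

\begin{proof}[Proof of Theorem~\ref{t:ex}]
Put $n_j=4^j+j$, so that $n_{j+1}\geq3n_j$. The Riesz product $\nu$ is a continuous probability measure, and $\widehat\nu(k)=2^{-r}$ when $k$ is a signed sum of $r$ distinct $n_j$. See \cite[Chapter V, \S7]{Z}.

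Let $\alpha$ be irrational, and let $\beta\in\T$. Since $4n_j-n_{j+1}=3j-1$, there is a sequence of indices along which $(4n_j-n_{j+1})\alpha\to\beta$. Passing to a subsequence, we find $\beta=4x-y$, where $x$ and $y$ are limit points of the sequence $(n_j\alpha)$. Choose five distinct indices, with $n_{j_i}\alpha$ close to $x$ for $i\le4$, and $n_{j_5}\alpha$ close to $y$. For $k=n_{j_1}+\dots+n_{j_4}-n_{j_5}$, the point $k\alpha$ is as close to $\beta$ as we wish, and $\widehat\nu(k)=1/32$. If $S$ represented $\nu$ at $\alpha$, the set $\{|c_S|\geq1/32\}$ would be dense. This contradicts Lemma~\ref{l:nec}.

\smallskip

For the Cantor measure, $|\widehat\nu(k)|=\prod_{i\geq0}|\cos(2\pi k3^{-i-1})|$. Expand $2k=\sum_ia_i3^i$ with digits $a_i\in\{-1,0,1\}$. If $a_i\neq0$, then $\|2k3^{-i-1}\|\geq1/6$, and the $i$th factor is at most $\sqrt3/2$. So if $|\widehat\nu(k)|\geq\epsilon$, the integer $2k$ has at most $r=r(\epsilon)$ non-zero digits.

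For $\alpha=\sum_j3^{-j^2}$, the only limit points of $(3^i\alpha)$ are $0$ and the numbers $3^{-m}$. Hence the closure $Z$ of $\{\pm3^i\alpha:i\geq0\}$ is countable and contains $0$. If $|\widehat\nu(k)|\geq\epsilon$, then $2k\alpha$ lies in the $r$-fold sumset of $Z$. That set is countable and compact, and so is its preimage under doubling. Thus $\nu$ is representable at $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:thin}]
For $t\in[0,1]$ and $u\in\T$, let $\chi(t,u)$ be the indicator of the condition $u\in[0,t)$. Given $\delta>0$, the continuous functions
\[
\chi^+=\bigl(1-\delta^{-1}\operatorname{dist}(u,[0,t])\bigr)_+,\qquad\chi^-=1-\bigl(1-\delta^{-1}\operatorname{dist}(u,[t,1])\bigr)_+
\]
satisfy $\chi^-\le\chi\le\chi^+$ and $|\int\chi^\pm\,du-t|\le\delta$. Approximate $\chi^\pm\pm\delta$ to within $\delta$ by the Stone--Weierstrass theorem. This gives real functions
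\[
P^\pm(t,u)=\sum_{|k|\le K}P_k^\pm(t)e(ku),
\]
where the $P_k^\pm$ are polynomials, $P^-\le\chi\le P^+$, and $|P_0^\pm(t)-t|\le3\delta$ on $[0,1]$.

For a prime $q>2K+2$, define
\[
\one_B(n)=\chi(g(n)/M,\,n^2/q),\qquad p^\pm(n)=MP^\pm(g(n)/M,\,n^2/q).
\]
The $p^\pm$ are trigonometric polynomials, and $p^-\le M\one_B\le p^+$. The term $k=0$ of $p^\pm$ is uniformly within $3\delta M$ of $g$. For $k\neq0$, the coefficients of $n\mapsto e(kn^2/q)$ are normalized Gauss sums, of modulus $q^{-1/2}$. The other factor $P_k^\pm(g/M)$ does not depend on $q$, and $[hh']\le[h]\sum_\gamma|\widehat{h'}(\gamma)|$. So $[p^\pm-g]\le3\delta M+O(q^{-1/2})$. Choose $\delta$ small, and then $q$ large.
\end{proof}

\section{The Rajchman Case}\label{s:Raj}

We use the set \eqref{e:S} again, with the parameters adapted to $\Phi$. Let $c$ be as in \eqref{e:cnu}. All we use about it is that it is positive definite, $c(0)=1$, and each set $\{|c|\geq\epsilon\}$ is finite. The convergence in \eqref{e:g} is then uniform.

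Choose heights $1\le t_1<t_2<\cdots$, tending to infinity, so that
\begin{equation}\label{e:t}
\Phi(t)\geq(j+1)^3t\qquad\text{for }t>t_j .
\end{equation}
Set $\epsilon_j=2^{-j}/t_j$. Passing to a subsequence of the F\o lner sets, we may assume $\sup|\widehat g_j-c|\le\epsilon_j$. Then
\begin{equation}\label{e:five}
\begin{gathered}
{[g_j]}=1,\qquad[p_j^+]\le2,\qquad[p_j^+-p_j^-]\le2\epsilon_j,\\
[p_j^--g_j]\le\epsilon_j,\qquad[g_j-g_{j-1}]\le2\epsilon_{j-1}\quad(j\geq2).
\end{gathered}
\end{equation}
Require that $N_j$ exceed the number $L$ of Proposition~\ref{p:AP} for each of these five polynomials. By \S\ref{s:count}, the set $S$ is good and represents $\nu$ at $\alpha$.

Lemma~\ref{l:glue}, with $y_n=|f(T^nx)|$ and $z=0$, shows that
\begin{equation}\label{e:W}
\sup_N|A_Nf|\lesssim Wf:=\sup_j\cM_{N_j}^{w_j}|f|.
\end{equation}
The point is to show that for each integer $J\geq1$ we have $Wf\le W_1+W_2$, where
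\begin{align}
\mu\{W_1>\lambda\}&\lesssim J\lambda^{-1}\|f\|_1,\label{e:W1}\\
\|W_2\|_2&\lesssim\epsilon_J\|f\|_2.\label{e:W2}
\end{align}

Consider the error in replacing all the late weights by $g_J$, namely
\[
\mathcal E_Jf=\sup_{j\geq J}\cM_{N_j}^{w_j-g_J}f.
\]
For $j\geq J$, write
\[
w_j-g_J=(w_j-p_j^-)+(p_j^--g_j)+\sum_{J<i\le j}(g_i-g_{i-1}).
\]
The first term lies between $0$ and $p_j^+-p_j^-$, and $N_j\geq N_i$ in the last. Therefore
\[
\mathcal E_Jf\le\sum_{j\geq J}\Bigl(\cM_{N_j}^{p_j^+-p_j^-}|f|+\cM_{N_j}^{p_j^--g_j}f\Bigr)+\sum_{i>J}\cM_{N_i}^{g_i-g_{i-1}}f.
\]
Since $\sum_{j\geq J}\epsilon_j\le2\epsilon_J$, we conclude from \eqref{e:AP2} and \eqref{e:five} that
\begin{equation}\label{e:E}
\|\mathcal E_Jf\|_2\lesssim\epsilon_J\|f\|_2 .
\end{equation}
Now take
\[
W_1=\max\Bigl\{\cM_{N_J}^{g_J}|f|,\ \max_{j<J}\cM_{N_j}^{p_j^+}|f|\Bigr\},\qquad W_2=\mathcal E_J|f|.
\]
Then $Wf\le W_1+W_2$. The bound \eqref{e:W1} follows from $J$ applications of \eqref{e:AP1}, and \eqref{e:W2} follows from \eqref{e:E}.

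\smallskip

We deduce convergence first for bounded $f$. For each $J$, the averages $\cA_N^{g_J}f$ converge almost everywhere to a function $z_J$. So
\[
\limsup_{j\to\infty}\ \sup_{N\geq N_j}|\cA_N^{w_j}f-z_J|\le\mathcal E_Jf .
\]
By \eqref{e:E}, the right side tends to zero almost everywhere as $J\to\infty$. It follows that $z_J$ converges almost everywhere to a function $z$, and that $\sup_{N\geq N_j}|\cA_N^{w_j}f-z|\to0$. By Lemma~\ref{l:glue}, $A_Nf\to z$ almost everywhere.

\smallskip

Now suppose that $\int\Phi(|f|)\,d\mu<\infty$. With $t_0=0$, write
\[
f=\sum_{J\geq1}f_J,\qquad f_J=f\,\one_{\{t_{J-1}<|f|\le t_J\}}.
\]
Apply \eqref{e:W1} and \eqref{e:W2} to $f_J$, with the same $J$. As $\|f_J\|_2\le t_J$,
\[
\mu\{Wf_J>2J^{-2}\}\lesssim J^3\|f_J\|_1+J^4\epsilon_J^2t_J^2=J^3\|f_J\|_1+J^44^{-J}.
\]
This is summable in $J$, by \eqref{e:t}. By the Borel--Cantelli lemma, $\sum_{J>I}Wf_J\to0$ almost everywhere as $I\to\infty$. In view of \eqref{e:W}, the averages of $f$ are then, at almost every point, uniformly approximated by those of the bounded functions $\sum_{J\le I}f_J$. Hence they converge.

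This proves the first part of Theorem~\ref{t:Raj}. The remaining implication is the result of \cite{LQRW} quoted in the Introduction. It can also be read from Lemma~\ref{l:nec}. Indeed, if $|\widehat\nu(k_j)|\geq\epsilon$ for distinct integers $k_j$, then $(k_j\alpha)$ is dense for almost every $\alpha$, by Weyl's theorem.

\section{The Integrable Case}\label{s:L1}

We use the principles of Sawyer \cite{Saw} and Conze \cite{Conze}, see also \cite{RW}, in this form. Suppose that in one non-atomic ergodic system, $\sup_N|A_Nf|$ is finite almost everywhere for all $f\in L^1$. Then there is a constant $C$ such that, in every system,
\begin{equation}\label{e:weak}
\mu\bigl\{\sup_N|A_Nf|\geq\lambda\bigr\}\le C\lambda^{-1}\|f\|_1,\qquad\lambda>0 .
\end{equation}
So it is enough to contradict \eqref{e:weak}. We will do so with rotations of tori.

\smallskip

We first define $\nu$. There are functions $r:\T\to\{\pm1\}$ of mean zero with $\sup|\widehat r|$ as small as we please. For instance, on the $i$th dyadic interval of length $2^{-k}$, let $r$ be the $\pm1$ valued Haar function times the $i$th Rudin--Shapiro sign. Then $\sup|\widehat r|\le2^{(1-k)/2}$.

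For $v\geq1$ let $d_v=\lfloor\sqrt v/2\rfloor$, and let $F_v$ be the Fej\'er kernel of degree $d_v$. By repeating each of the functions above many times, we can choose them as a sequence $r_v$ with
\[
\eta_v:=\sup|\widehat r_v|+\|F_v*r_v-r_v\|_1\to0 .
\]
Put $R_v=\{r_v=1\}$, a set of measure $1/2$, and
\[
\kappa_v=1+F_v*r_v,\qquad\psi_v=1-F_v*r_v .
\]
These are probability densities of degree at most $d_v$. Since $2\cdot\one_{R_v}=1+r_v$ and $\|r_v*r_v\|_2\le\eta_v$,
\begin{equation}\label{e:three}
\|\psi_v-2\cdot\one_{R_v^c}\|_1\le\eta_v,\qquad\|\kappa_v*\psi_v-1\|_1\le\eta_v,\qquad\|\kappa_v*F_v-2\cdot\one_{R_v}\|_1\le2\eta_v .
\end{equation}
Thus convolution with $\kappa_v$ spreads mass lying on $R_v^c$ evenly over $\T$, while it sends a spike onto $R_v$.

Let $\nu$ be the generalized Riesz product $\prod_v\kappa_v(v!\,x)$. As $2d_v\le v$, the finite sums $\sum_va_vv!$ with $|a_v|\le d_v$ are distinct. So $\nu$ is a probability measure,
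\begin{equation}\label{e:nuhat}
\widehat\nu\Bigl(\sum_va_vv!\Bigr)=\prod_v\widehat\kappa_v(a_v),\qquad|a_v|\le d_v,
\end{equation}
and its other coefficients vanish. Since $|\widehat\kappa_v(a)|\le\eta_v$ for $a\neq0$, it is Rajchman.

In the expansion $\alpha=\sum_{v\geq1}b_v/(v+1)!$, with $0\le b_v\le v$, the digits are independent and uniformly distributed. So for almost every $\alpha$ we have $b_v=0$, and hence $\|v!\,\alpha\|\le1/(v+1)$, for infinitely many $v$. For these $\alpha$,
\begin{equation}\label{e:alpha}
\liminf_{v\to\infty}d_v\|v!\,\alpha\|=0 .
\end{equation}
Fix such an $\alpha$, and a good set $S$ representing $\nu$ at $\alpha$.

\smallskip

Fix a large integer $m$, let $K=2^m-1$, and let $\delta>0$. We choose indices $v_1<\dots<v_K$ and times $L_0=1,L_1,\dots,L_K$ alternately. Given the earlier choices, use \eqref{e:alpha} to pick $v_j$ with
\begin{equation}\label{e:vj}
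\eta_{v_j}\le\delta,\qquad2\pi d_{v_j}\|v_j!\,\alpha\|\,s_{L_i}\le\delta/K\quad\text{for all }i<j .
\end{equation}
Then use \eqref{e:nuhat} to pick $L_j$ with
\begin{equation}\label{e:Lj}
\sum_{a}\Bigl|\frac1{L_j}\sum_{n\le L_j}e\Bigl(s_n\alpha\sum_{i\le j}a_iv_i!\Bigr)-\prod_{i\le j}\widehat\kappa_{v_i}(a_i)\Bigr|\le\delta .
\end{equation}
The outer sum is over all $a\in\Z^j$ with $|a_i|\le d_{v_i}$.

Our system is $\T^K$, with $T\omega=\omega-(v_1!\,\alpha,\dots,v_K!\,\alpha)$. For $0\le j\le K$, let $P_j$ be convolution with $\kappa_{v_i}$ in the variable $\omega_i$ for all $i\le j$. In particular $P_0$ is the identity. Call $f$ \emph{admissible} if it is a trigonometric polynomial on $\T^K$ of degree at most $d_{v_i}$ in each $\omega_i$. For admissible $f$,
\begin{equation}\label{e:model}
\|A_{L_j}f-P_jf\|_1\le2\delta\|f\|_1,\qquad0\le j\le K .
\end{equation}
Indeed, by Bernstein's inequality in $L^1$ and \eqref{e:vj}, omitting the translations in the variables $\omega_i$, $i>j$, changes $A_{L_j}f$ by at most $\delta\|f\|_1$. After that, expand $f$ in a Fourier series in the first $j$ variables. Each coefficient has $L^1$ norm at most $\|f\|_1$, and \eqref{e:Lj} gives the other $\delta\|f\|_1$.

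The heart of the matter is this lower bound for the operators $P_j$.

\begin{proposition}\label{p:tree}
There are an admissible $f\geq0$ with $\|f\|_1=1$, and functions $u_0,\dots,u_K$ on $\T^K$, such that
\[
\|(u_j-P_jf)_+\|_1\le2m\delta\quad(0\le j\le K),\qquad\bigl|\{\max_ju_j<m/8\}\bigr|\le16/m .
\]
\end{proposition}

Assume this, and take $\delta$ so small that $(K+1)(2m+2)\delta\le1$. By \eqref{e:model}, the function $(\max_ju_j-\max_jA_{L_j}f)_+$ has integral at most $1$. So it exceeds $m/16$ on a set of measure at most $16/m$. Hence
\[
\bigl|\{\sup_NA_Nf\geq m/16\}\bigr|\geq1-32/m .
\]
As $m$ is arbitrary, \eqref{e:weak} fails. Theorem~\ref{t:L1} follows, once we prove the Proposition.

\begin{proof}[Proof of Proposition~\ref{p:tree}]
We define $f$ and the $u_j$ by induction on $m$, for any string of $2^m-1$ consecutive variables. For $m=0$ there are no variables, and $f=u_0=1$.

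For $m\geq1$, put $k=2^{m-1}-1$, so that $K=2k+1$. Split the variables as $(\omega',\omega_*,\omega'')$, where $\omega'$ and $\omega''$ each have $k$ entries. Let $f',u_i',P_i'$ and $f'',u_i'',P_i''$ belong to these two strings. Let $\kappa,\psi,F,R$ belong to the middle variable $\omega_*$. Define
\begin{align*}
f&=\tfrac12f'(\omega')\psi(\omega_*)+\tfrac12F(\omega_*)f''(\omega''),\\
u_i&=u_i'(\omega')\one_{R^c}(\omega_*),&&0\le i\le k,\\
u_{k+1+i}&=\tfrac12u_k'(\omega')+\one_R(\omega_*)u_i''(\omega''),&&0\le i\le k .
\end{align*}
Then $f$ is admissible and non-negative, with integral $1$. For $0\le i\le k$,
\[
P_if\geq\tfrac12(P'_if')\,\psi,\qquad P_{k+1+i}f=\tfrac12(P'_kf')\,(\kappa*\psi)+\tfrac12(\kappa*F)\,(P''_if'').
\]
The functions $P_i'f'$ and $P_i''f''$ are probability densities. So by \eqref{e:three}, the largest of the norms $\|(u_j-P_jf)_+\|_1$ increases by at most $3\delta/2$ at each step of the induction. This is the first conclusion.

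\smallskip

For the second, let $U=\max_ju_j$ and $Y=u_K$. Let $U',Y'$ and $U'',Y''$ be the same quantities for the two strings. Then
\[
Y=\tfrac12Y'+\one_RY'',\qquad U=\one_{R^c}U'+\one_R\bigl(\tfrac12Y'+U''\bigr).
\]
Here $(U',Y')$, $\one_R$ and $(U'',Y'')$ are independent, and $|R|=1/2$. So the laws of $U$ and $Y$ depend only on $m$. Write $U_m$ and $Y_m$ for variables with these laws. Since $Y_0=1$, the first identity gives $\E Y_m=1$ and
\[
\E Y_m^2=\tfrac34\E Y_{m-1}^2+\tfrac12\le2 .
\]

Because $U'$ and $U''$ have the same law, $U$ has the law of $U''+\frac12\one_RY'$. The two summands are independent. The second has mean $1/4$ and second moment at most $1/4$. Therefore $\E U_m=1+m/4$, and the variance of $U_m$ is at most $m/4$. Chebyshev's inequality bounds the probability that $U_m<m/8$ by $16/m$.
\end{proof}

\end{document}
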